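\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{center}
{\Large\bf Ascending Unions, Linear Orders and the\\[2mm]
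Non-Existence of Universal Topological Groups}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} We prove, in ZFC, that there is no universal
topological group of any uncountable weight. This solves a problem of
Uspenskij. More precisely, if $\tau$ is uncountable and fewer than
$2^\tau$ topological groups of weight at most~$\tau$ are given, then some
group of weight~$\tau$ embeds in none of them. The group we construct is
a semidirect product attached to a linear order. If it embeds in a given
group, then invariants of the gaps of this order can be read off from an
exhaustion of that group by small pieces. In contrast, all locally
$k_\omega$ groups of weight at most~$\tau$ do embed in a single group of
weight~$\tau$.%
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\em Classification\/}: 22A05 (main); 03C45, 03E05, 06A05,
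54A25, 54H11\\
{\em Keywords\/}: Universal topological group, weight, ascending union,
iterated limit, linear order, gap, stationary set, locally $k_\omega$
group}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{center}
{\bf\Large Introduction}
\end{center}
Let $\tau$ be an infinite cardinal. A topological group of weight~$\tau$
is called \emph{universal} if it contains a copy of every topological
group of weight at most~$\tau$. Such groups exist for $\tau=\aleph_0$:
Uspenskij showed that the homeomorphism group of the Hilbert
cube~\cite{Us1} and the isometry group of the Urysohn space~\cite{Us2}
are examples. He asked what happens for uncountable weights
(see~\cite{Us3}). In Pestov's list \cite[Questions~31 and~32]{Pes}, the
problem is split in two. Is there a universal group for \emph{every}
infinite~$\tau$? Is there one for \emph{some} uncountable~$\tau$?\\[2.5mm]
Several facts suggest a positive answer. For example, the symmetric group
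$\Sym(\tau)$ contains every group of weight at most~$\tau$ whose open
subgroups form a basis of identity neighbourhoods. Assuming the
generalized continuum hypothesis, Shkarin~\cite{Shk} obtained universal
\emph{abelian} groups of uncountable weight. Under the same hypothesis,
the Urysohn space has an analogue of density~$\tau$ for each
regular~$\tau$, due to Kat\v{e}tov~\cite{Kat}, and its isometry group is
the obvious candidate.\\[2.5mm]
However, Mbombo and Pestov~\cite{MaP} proved that this isometry group is
not universal if $\tau$ is uncountable. Their theorem, which is the
closest earlier result known to us, excludes one particular group. As far
as we know, the problem itself had not been decided for any uncountable
cardinal.\\[2.5mm]
In this article, we answer both questions in the negative: \emph{A
universal topological group of infinite weight~$\tau$ exists if and only
if $\tau=\aleph_0$} (Corollary~\ref{coruniv}). No assumption on cardinal
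arithmetic is made, and $\tau$ may be regular or singular.\\[2.5mm]
Our strategy loosely resembles the treatment of final group topologies by
Gl\"ockner, Gramlich and Hartnick~\cite{GGH}. They get hold of a large
group by writing it as an ascending union of small pieces, and then rely
on two principles. A compact set is caught by a single piece
\cite[Lemma~1.1\,(d)]{GGH}, and ascending unions can be interleaved, which
allows limits in two variables to be compared
\cite[Propositions~4.5 and~4.7]{GGH}. Our argument has transfinite parallels to
both principles, with small cardinality in place of compactness. A
would-be universal group is exhausted by pieces of cardinality less
than~$\tau$, and some piece catches a suitable part of any embedded test
group. There are so few pieces that two different test groups must be
caught in the same way. Their own exhaustions then interleave, and this
forces certain invariants to agree. A theorem from~\cite{GGH} is used only in
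Section~\ref{seckom}.\\[4mm]
{\bf Groups attached to linear orders.}
In Section~\ref{secgroups}, we associate a topological group
$G_I=A\rtimes H$ of weight~$|I|$ to each infinite linear order~$I$. Here
$H$ is a group of order automorphisms of an ordered field built from~$I$,
and $A$ is a space of step functions with the supremum norm.\\[4mm]
{\bf Tame chains.}
An embedding of $G_I$ in a group~$U$ need not respect any given metric.
We show in Section~\ref{secchains} that it nevertheless leaves a trace
of~$I$ in~$U$, which we call a tame chain (Proposition~\ref{reduction}).
The order of~$I$ is recovered from distances in~$U$ by an interlacing
argument, of the kind used by Raynaud~\cite{Ray} and Kalton~\cite{Kal} to
study uniform embeddings of~$c_0$. The essential point is tameness. As
conjugation in~$U$ is continuous, \emph{every} element of~$U$, whether it
lies in~$G_I$ or not, cuts the chain in only finitely many
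places.\\[4mm]
{\bf Invariants of gaps.}
Section~\ref{seclinked} is combinatorial. We produce $2^\tau$ linear
orders which remain distinguishable when they occur next to a gap of a
tame chain (Proposition~\ref{many}). The invariants are cofinalities,
iterated along stationary sets. They go back to Shelah's proof that an
unstable theory has many models (\cite{Sh1}, \cite[Chapter~VIII]{Sh2}), as
does the idea of determining them from a small set and one further
element. Tame chains are a variant of his skeleton-like sequences;
see~\cite{FaS} for the setting of metric structures. We need a version
which tolerates errors, and give complete proofs.\\[4mm]
{\bf Non-existence of universal groups.}
The parts are assembled in Section~\ref{secmain}. We show that no family
of fewer than $2^\tau$ groups of weight at most~$\tau$ accommodates all
of the groups $G_I$ with $|I|=\tau$ (Theorem~\ref{main}). The number
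$2^\tau$ is optimal.\\[4mm]
{\bf Locally {\boldmath $k_\omega$} groups.}
The obstruction disappears for the groups studied in~\cite{GGH}. In
Section~\ref{seckom}, we describe a group of weight~$\tau$ which contains
all locally $k_\omega$ groups of weight at most~$\tau$
(Proposition~\ref{komega}).

\section{Notation and terminology}\label{secprel}
We work in ZFC. Cardinals are initial ordinals, each ordinal is the set
of its predecessors, and $\N=\{1,2,\ldots\}$.\\[3mm]
{\bf Topological groups.}
All topological groups are Hausdorff. We say that $G$ \emph{embeds}
in~$U$ if $G$ is isomorphic, as a topological group, to a subgroup of~$U$
with the induced topology. The \emph{weight} of~$G$ is the least
cardinality of a basis for its topology. For each identity
neighbourhood~$V$ in a topological group~$U$, there is a continuous left
invariant pseudometric~$d$ on~$U$ such that $d(1,u)<1$ implies $u\in V$
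(see \cite[Theorem~3.3.9]{AaT}). The following estimates measure how far
such a pseudometric is from being invariant under conjugation.
\begin{la}\label{conj}
Let $d$ be a left invariant pseudometric on a group~$U$, and
$h,u,u',y\in U$. Then
\begin{itemize}
\item[\rm (a)] $|d(huh^{-1},hu'h^{-1})-d(u,u')|\leq 2\,d(1,h)$;
\item[\rm (b)] $|d(y,huh^{-1})-d(y,u)|\leq d(1,h)+d(y,hy)$.
\end{itemize}
\end{la}
\begin{proof}
We have $d(huh^{-1},hu)=d(h^{-1},1)=d(1,h)$, and likewise for~$u'$. Since
$d(hu,hu')=d(u,u')$ and $d(hy,hu)=d(y,u)$, both assertions follow from
the triangle inequality.
\end{proof}
\noindent
{\bf Linear orders.}
Linear orders are assumed non-empty, and $[i,j]$ denotes a closed
interval. We write $L^*$ for $L$ with the reversed order. Ordered sums
are denoted by $P+L$ and $\sum_{i<\alpha}L_i$. We call $L$
\emph{unbounded} if it has no greatest element. In this case, the least
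cardinality $\cf(L)$ of a cofinal subset is an infinite regular cardinal,
and every subset of smaller cardinality has a strict upper bound. A sum
indexed by a limit ordinal~$\alpha$ is unbounded and has cofinality
$\cf(\alpha)$.\\[3mm]
{\bf Stationary sets.}
Let $\lambda$ be an uncountable regular cardinal. A closed unbounded
subset of~$\lambda$ is called a \emph{club}, and a subset meeting every
club is \emph{stationary}. If $f\colon\lambda\to\lambda$ is a map, then
the limit ordinals $\delta<\lambda$ with $f(i)<\delta$ for all $i<\delta$
form a club. If $Z\sub\lambda$ is unbounded, then the limit ordinals
$\delta<\lambda$ with $\sup(Z\cap\delta)=\delta$ form a club. By
Solovay's theorem, $\lambda$ can be partitioned into $\theta$ stationary
sets, for each cardinal $1\leq\theta\leq\lambda$ (see
\cite[Chapter~8]{Jec} for all of this).

\section{Groups attached to linear orders}\label{secgroups}
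In this section, $I$ is an infinite linear order. We first enlarge~$I$ to
a homogeneous order without filling any of its gaps, and then define the
group~$G_I$.\\[2.5mm]
Let $K:=\Q(t_i\colon i\in I)$ be the field of rational functions in
indeterminates~$t_i$. Given two distinct monomials, consider the largest
$i\in I$ for which the exponents of~$t_i$ differ, and declare the
monomial with the larger exponent to be the larger one. This is a linear
order on the monomials which is compatible with multiplication. Call a
non-zero polynomial positive if its largest monomial has a positive
coefficient. Then $K$ becomes an ordered field of cardinality~$|I|$, in
which $0<t_i<t_j$ for $i<j$.
\begin{la}\label{closedcopy}
Let $u<u'$ in~$K$. There is a strictly increasing map $e$ from~$I$ to the
open interval $(u,u')$ with the following property: For each finite set
$E\sub K$, there is a finite set $F\sub I$ such that
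\[
[e(i),e(j)]\cap E=\emptyset\qquad
\mbox{whenever $\,i\leq j\,$ and $\,[i,j]\cap F=\emptyset$.}
\]
\end{la}
\begin{proof}
Let $f\in K$, say $f=p/q$ with polynomials $p$ and $q>0$. Let $F_f$ be
the finite set of indices of the indeterminates occurring in $p$ or~$q$.
Suppose that $i\leq j$ and $[i,j]\cap F_f=\emptyset$. Then
$p-t_iq\not=0$. The bijection $F_f\cup\{i\}\to F_f\cup\{j\}$ which fixes
$F_f$ pointwise is increasing, whence the substitution of $t_j$ for~$t_i$
preserves the order of the monomials involved. Thus $p-t_iq$ and $p-t_jq$
have the same sign, and so $f\notin[t_i,t_j]$.

The map $\phi(s):=u+(u'-u)\frac{s}{1+s}$ is an increasing bijection from
the set of positive elements of~$K$ onto $(u,u')$. We put
$e(i):=\phi(t_i)$. Given~$E$, we let $F$ be the union of the sets $F_f$
with $f>0$ and $\phi(f)\in E$.
\end{proof}
Let $H$ be the group of all increasing bijections $K\to K$ which are
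piecewise affine, with finitely many pieces. Affine interpolation shows:
\begin{equation}\label{homog}
\mbox{Each increasing bijection between finite subsets of~$K$ extends to
some $h\in H$.}
\end{equation}
We give $H$ the group topology for which the pointwise stabilizers $H_E$
of the finite sets $E\sub K$ form a basis of identity
neighbourhoods.\\[2.5mm]
For $v\in K$, let $\chi_v\colon K\to\Q$ be the characteristic function of
$\{s\in K\colon s\leq v\}$. Let $A$ be the rational vector space spanned
by these functions, equipped with the supremum norm $\|\cdot\|$. The
group~$H$ acts on~$A$ by linear isometries, via
$h.a:=a\circ h^{-1}$, and we have
\[
h.\chi_v\,=\,\chi_{h(v)}\,.
\]
Hence every $a\in A$ has an open stabilizer. As the action is isometric,
it follows that it is jointly continuous.
\begin{defn}
We let $G_I:=A\rtimes H$, with the product topology. We regard $A$
and~$H$ as subgroups of~$G_I$, so that $hah^{-1}=h.a$.
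\end{defn}
Note that the topology of~$G_I$ is the final group topology with respect
to the inclusion maps of $A$ and~$H$.
\begin{la}\label{weight}
The topological group $G_I$ has cardinality $|I|$ and weight $|I|$.
\end{la}
\begin{proof}
Both $A$ and $H$ have cardinality $|K|=|I|$. The balls of rational radius
form a basis for the topology of~$A$, and the cosets $hH_E$ form one
for~$H$. So the weight is at most~$|I|$. Equality holds because
$\{\chi_v\colon v\in K\}$ is a discrete subspace.
\end{proof}

\section{Tame chains}\label{secchains}
We now translate embeddings of $G_I$ into combinatorial data.
\begin{defn}\label{deftame}
A \emph{frame} is a set~$X$ together with a function
$\psi\colon X\times X\to\R$ such that $\psi(y,y')=-\psi(y',y)$ for all
$y,y'\in X$. A map $x\colon I\to X$, $i\mapsto x_i$ on a linear order~$I$
is called \emph{tame} if, for each $y\in X$, there is a finite set
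$F(y)\sub I$ such that
\[
|\psi(y,x_i)-\psi(y,x_j)|\leq 1\qquad
\mbox{whenever $\,i\leq j\,$ and $\,[i,j]\cap F(y)=\emptyset$.}
\]
We call $x$ a \emph{tame chain} if, in addition, $\psi(x_i,x_j)\geq 5$
for all $i<j$.
\end{defn}
The restriction of a tame map (resp., a tame chain) to a convex subset
of~$I$ is again a tame map (resp., a tame chain). A tame map stays tame
if the order is reversed, or if $\psi$ is replaced with~$-\psi$.
\begin{prop}\label{reduction}
Let $\tau$ be an infinite cardinal and $U$ be a topological group of
weight at most~$\tau$. Then there is a frame $(X,\psi)$ with
$|X|\leq\tau$ which has the following property: If $I$ is an infinite
linear order such that $G_I$ embeds in~$U$, then there exists a tame
chain $I\to X$.
\end{prop}
\begin{proof}
Choose a dense set $D\sub U$ with $|D|\leq\tau$. Also choose a set $\cD$
of at most~$\tau$ continuous left invariant pseudometrics on~$U$ such
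that each identity neighbourhood contains $\{u\in U\colon d(1,u)<1\}$ for
some $d\in\cD$. For $d\in\cD$, define an antisymmetric function on pairs
of elements of~$U^2$ by
\[
\sigma_d\big((a,b),(a',b')\big)\,:=\,d(a',b)-d(a,b')\,.
\]
We put $X:=\cD\times\N\times D^2$ and
\[
\psi\big((d,k,z),(d',k',z')\big)\,:=\,
\left\{\begin{array}{cl}
12k^2\,\sigma_d(z,z') & \mbox{if $(d,k)=(d',k')$;}\\
0 & \mbox{otherwise.}
\end{array}\right.
\]
This frame depends only on~$U$. Now assume that $G_I=A\rtimes H$ is a
topological subgroup of~$U$, and let $K$ be the associated ordered
field.\\[2.5mm]
\emph{Step 1: Choice of parameters.}
Since $U$ induces the norm topology on~$A$, we find $d\in\cD$ and then
$k\in\N$ such that, for all $a,a'\in A$,
\begin{equation}\label{scales}
\|a-a'\|\geq 1\;\Rightarrow\; d(a,a')\geq 1\qquad\mbox{and}\qquad
\|a-a'\|\leq\tfrac1k\;\Rightarrow\; d(a,a')\leq\tfrac12\,.
\end{equation}
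Set $\ve:=\frac{1}{96k^2}$. There is a finite set $E_0\sub K$ such that
$d(1,h)\leq\ve$ for all $h\in H_{E_0}$. Fix elements $s_1<\cdots<s_{2k}$
of~$K$ which are larger than all elements of~$E_0$.\\[2.5mm]
\emph{Step 2: A transposition which is seen by~$d$.}
For a $k$-element subset $S$ of $\{1,\ldots,2k\}$, with complement~$S^c$,
put
\[
u_S\,:=\,\frac1k\sum_{j\in S}\chi_{s_j}\qquad\mbox{and}\qquad
\Delta(S)\,:=\,d(u_S,u_{S^c})\,.
\]
For $S_0:=\{1,3,\ldots,2k-1\}$, the function $u_{S_0^c}-u_{S_0}$ is
$\frac1k$ times the characteristic function of the disjoint union of the
intervals $(s_{2j-1},s_{2j}]$. For $S_1:=\{1,\ldots,k\}$, the function
$u_{S_1^c}-u_{S_1}$ takes the value~$1$ at $s_{k+1}$. Thus
$\Delta(S_0)\leq\frac12$ and $\Delta(S_1)\geq 1$, by~(\ref{scales}).

We can pass from $S_0$ to~$S_1$ in $k(k-1)/2\leq k^2$ moves, each of
which replaces an element $m+1$ of the current set with a non-element~$m$.
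One of these moves, say from $S$ to~$S'$, increases $\Delta$ by at least
$\frac{1}{2k^2}=48\ve$. For the corresponding~$m$ and $v\in K$, we define
\[
a_v:=\frac1k\Big(\chi_v+\sum_{j\in S^c\setminus\{m\}}\chi_{s_j}\Big),
\qquad
b_v:=\frac1k\Big(\chi_v+\sum_{j\in S\setminus\{m+1\}}\chi_{s_j}\Big),
\qquad z_v:=(a_v,b_v)\,.
\]
Then $\Delta(S)=d(a_{s_m},b_{s_{m+1}})$ and
$\Delta(S')=d(a_{s_{m+1}},b_{s_m})$, whence
\begin{equation}\label{jump}
\sigma_d(z_{s_m},z_{s_{m+1}})\,\geq\,48\ve\,.
\end{equation}
If $h\in H$ fixes $s_j$ for all $j\notin\{m,m+1\}$, then
\begin{equation}\label{equivar}
ha_vh^{-1}=a_{h(v)}\quad\mbox{and}\quad hb_vh^{-1}=b_{h(v)}
\qquad\mbox{for all $v\in K$.}
\end{equation}
Let $J$ be the open interval $(s_m,s_{m+1})$. Given $v<w$ in~$J$, we can
use (\ref{homog}) to find $h\in H_{E_0}$ which fixes all $s_j$ with
$j\notin\{m,m+1\}$ and satisfies $h(s_m)=v$, $h(s_{m+1})=w$. Combining
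(\ref{jump}), (\ref{equivar}) and Lemma~\ref{conj}\,(a), we obtain
\begin{equation}\label{order}
\sigma_d(z_v,z_w)\,\geq\,44\ve\qquad\mbox{for all $v<w$ in $J$.}
\end{equation}
\emph{Step 3: Tameness.}
Let $z=(a,b)$ be an arbitrary element of~$U^2$. The maps
$h\mapsto d(a,ha)$ and $h\mapsto d(b,hb)$ are continuous on~$H$. Hence
there is a finite set $E(z)\sub K$ containing $E_0$ and
$s_1,\ldots,s_{2k}$ such that both maps are bounded by~$\ve$ on
$H_{E(z)}$. If $v\leq w$ and $[v,w]\cap E(z)=\emptyset$, then $h(v)=w$
for some $h\in H_{E(z)}$, by~(\ref{homog}). Now (\ref{equivar}) and
Lemma~\ref{conj}\,(b) give $|d(b,a_w)-d(b,a_v)|\leq 2\ve$ and
$|d(a,b_w)-d(a,b_v)|\leq 2\ve$. Thus
\begin{equation}\label{osc}
|\sigma_d(z,z_v)-\sigma_d(z,z_w)|\,\leq\,4\ve\qquad
\mbox{if $\,v\leq w\,$ and $\,[v,w]\cap E(z)=\emptyset$.}
\end{equation}
\emph{Step 4: The chain.}
Let $e\colon I\to J$ be as in Lemma~\ref{closedcopy}. For each $i\in I$,
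choose $z_i'\in D^2$ whose components are within $d$-distance~$\ve$ of
those of $z_{e(i)}$, and set $x_i:=(d,k,z_i')\in X$. Replacing $z_{e(i)}$
with $z_i'$ in one argument of~$\sigma_d$ changes the value by at most
$2\ve$. Since $12k^2=\frac{1}{8\ve}$, we deduce from (\ref{order}) that
\[
\psi(x_i,x_j)\,\geq\,\frac{44\ve-4\ve}{8\ve}\,=\,5\qquad
\mbox{for all $i<j$.}
\]
To see that $x$ is tame, let $y=(d',k',z)\in X$. If
$(d',k')\not=(d,k)$, then $\psi(y,x_i)=0$ for all~$i$. Otherwise, let
$F(y)\sub I$ be the finite set which Lemma~\ref{closedcopy} provides for
$E(z)$. If $i\leq j$ and $[i,j]\cap F(y)=\emptyset$, then (\ref{osc})
shows that $|\psi(y,x_i)-\psi(y,x_j)|\leq\frac{4\ve+4\ve}{8\ve}=1$.
\end{proof}

\section{Linked orders and their invariants}\label{seclinked}
In this section, we study pairs of tame maps for which the two iterated
limits of~$\psi$ have opposite signs. This turns out to be a severe
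restriction on the underlying orders.
\begin{defn}\label{deflinked}
Let $r>0$. Unbounded linear orders $L$ and $L'$ are called
\emph{$r$-linked} if there exist a frame $(X,\psi)$ and tame maps
$x\colon L\to X$ and $x'\colon L'\to X$ such that:
\begin{description}
\item[L1] For each sufficiently large $v\in L$, there is $w_0\in L'$ such
that $\psi(x_v,x'_w)\geq r$ for all $w\geq w_0$;
\item[L2] For each sufficiently large $w\in L'$, there is $v_0\in L$ such
that $\psi(x'_w,x_v)\geq r$ for all $v\geq v_0$.
\end{description}
\end{defn}
Clearly, $r$-linked orders are $r'$-linked for $0<r'\leq r$. The next
lemma carries inequalities from the left side of a gap over to its right
side.
\begin{la}\label{transfer}
Let $P$, $P'$, $L$, $L'$ be unbounded linear orders and $r>1$. Let
$x\colon P+L^*\to X$ and $x'\colon P'+(L')^*\to X$ be tame maps into a
frame $(X,\psi)$. Assume that there are cofinal sets $C\sub P$,
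$C'\sub P'$ and elements $c\in L^*$, $c'\in(L')^*$ such that
\[
\psi(x_p,x'_w)\geq r\qquad\mbox{and}\qquad\psi(x'_{p'},x_v)\geq r
\]
for all $p\in C$, $p'\in C'$, all $v\leq c$ in $L^*$ and all $w\leq c'$
in $(L')^*$. Then $L$ and $L'$ are $(r-1)$-linked.
\end{la}
\begin{proof}
Fix $w\leq c'$ in $(L')^*$. Let $F\sub P+L^*$ be the finite set which the
tameness of~$x$ provides for the element $x'_w$ of~$X$. Since $P$ has no
greatest and $L^*$ has no least element, we find $p\in C$ and
$v_0\in L^*$ such that $[p,v_0]\cap F=\emptyset$. For all $v\leq v_0$
in~$L^*$, we then have
\[
-\psi(x'_w,x_v)\,\geq\,-\psi(x'_w,x_p)-1\,=\,\psi(x_p,x'_w)-1
\,\geq\, r-1\,.
\]
Read in the orders $L$ and~$L'$, this is condition {\bf L2} for the
constant $r-1$, the frame $(X,-\psi)$ and the restrictions of $x$
and~$x'$. Condition {\bf L1} follows by symmetry.
\end{proof}
\begin{la}\label{invariants}
\begin{itemize}
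\item[\rm (a)] If $L$ and $L'$ are $r$-linked for some $r>0$, then
$\cf(L)=\cf(L')$.
\item[\rm (b)] Let $\lambda$ be an uncountable regular cardinal, $r>1$,
and $L_i$, $L_i'$ be unbounded linear orders for $i<\lambda$. If
$\sum_{i<\lambda}L_i^*$ and $\sum_{i<\lambda}(L_i')^*$ are $r$-linked,
then $L_\delta$ and $L_\delta'$ are $(r-1)$-linked for all $\delta$ in a
club of~$\lambda$.
\end{itemize}
\end{la}
\begin{proof}
In both parts, let $x$ and $x'$ be as in Definition~\ref{deflinked}.

(a) Suppose that $\cf(L)<\cf(L')$, say. Choose a cofinal set $C\sub L$ of
cardinality $\cf(L)$ all of whose elements are large enough for {\bf L1}.
The corresponding elements~$w_0$ are bounded in~$L'$. Hence there is
$w\in L'$, large enough for {\bf L2}, such that $\psi(x_v,x'_w)\geq r$
for all $v\in C$. By {\bf L2}, we have
$\psi(x_v,x'_w)=-\psi(x'_w,x_v)\leq -r$ for some $v\in C$, which is
absurd.

(b) For each $i<\lambda$, pick elements $v_i$ and~$w_i$ in the $i$th
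summand of the first and the second sum, respectively. By {\bf L1} and
{\bf L2}, there are $i_0<\lambda$ and a map $f\colon\lambda\to\lambda$
such that
\[
\psi(x_{v_i},x'_w)\geq r\qquad\mbox{and}\qquad\psi(x'_{w_i},x_v)\geq r
\]
whenever $i\geq i_0$ and $v$, $w$ lie in summands of index at least
$f(i)$. The limit ordinals $\delta$ with $i_0<\delta<\lambda$ and
$f(i)<\delta$ for all $i<\delta$ form a club. For each such~$\delta$,
Lemma~\ref{transfer} applies to $L_\delta$ and~$L'_\delta$, with
\[
P:=\sum_{i<\delta}L_i^*\,,\quad P':=\sum_{i<\delta}(L'_i)^*\,,\quad
C:=\{v_i\colon i_0\leq i<\delta\}\,,\quad
C':=\{w_i\colon i_0\leq i<\delta\}\,,
\]
$c:=v_\delta$ and $c':=w_\delta$.
\end{proof}
\begin{prop}\label{many}
Let $\tau$ be an uncountable cardinal and $\lambda$ be a regular cardinal
such that $\lambda=\tau$ or $\cf(\tau)<\lambda<\tau$. Then there is a set
$\cL_\lambda$ of $2^\tau$ unbounded linear orders, each of
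cofinality~$\lambda$ and cardinality at most~$\tau$, such that no two
distinct members of $\cL_\lambda$ are $3$-linked.
\end{prop}
\begin{proof}
First let $\kappa$ be any uncountable regular cardinal. For
$S\sub\kappa$, put $M_S:=\sum_{i<\kappa}N_i^*$, where $N_i:=\omega_1$ if
$i\in S$ and $N_i:=\omega$ otherwise. Then $M_S$ has cardinality and
cofinality~$\kappa$. If $M_S$ and $M_{S'}$ are $2$-linked, then parts (b)
and~(a) of Lemma~\ref{invariants} show that the symmetric difference of
$S$ and~$S'$ is not stationary. Partition $\kappa$ into $\kappa$
stationary sets, and let $S$ range through all unions of parts. We obtain
a set $\cM_\kappa$ of $2^\kappa$ orders no two of which are $2$-linked.
If $\lambda=\tau$, we can take $\cL_\lambda:=\cM_\tau$.\\[2.5mm]
Now assume that $\theta:=\cf(\tau)<\lambda<\tau$. Choose uncountable
regular cardinals $\kappa_\xi<\tau$, for $\xi<\theta$, with
supremum~$\tau$. Partition $\lambda$ into stationary sets $T_\xi$,
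$\xi<\theta$, and let $\xi(i)$ be the index of the part containing~$i$.
For $M=(M_\xi)_{\xi<\theta}\in\prod_{\xi<\theta}\cM_{\kappa_\xi}$, define
\[
L(M)\,:=\,\sum_{i<\lambda}M_{\xi(i)}^*\,.
\]
This order has cofinality~$\lambda$ and cardinality at most~$\tau$.
Suppose that $L(M)$ and $L(M')$ are $3$-linked. The club in
Lemma~\ref{invariants}\,(b) meets each~$T_\xi$. Hence $M_\xi$ and
$M'_\xi$ are $2$-linked for every~$\xi$, and thus $M=M'$. As
$\prod_{\xi<\theta}2^{\kappa_\xi}=2^{\sum_{\xi<\theta}\kappa_\xi}=2^\tau$,
the orders $L(M)$ form a set as required.
\end{proof}

\section{Non-existence of universal groups}\label{secmain}
We show next that a frame of cardinality~$\tau$ has room for at
most~$\tau$ of the orders just constructed, if these are placed at
suitable gaps. The main theorem will follow.
\begin{defn}\label{defanchor}
Let $(X,\psi)$ be a frame, $B\sub X$ and $y\in X$. An unbounded linear
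order~$L$ is \emph{anchored at $(B,y)$} if there are an unbounded linear
order~$P$, a tame chain $x\colon P+L^*\to X$ and $c\in L^*$ such that:
\begin{description}
\item[A1] The set $\{p\in P\colon x_p\in B\}$ is cofinal in~$P$;
\item[A2] $x_c=y$;
\item[A3] $|\psi(b,x_v)-\psi(b,y)|\leq 1$ for all $b\in B$ and all
$v\leq c$ in~$L^*$.
\end{description}
\end{defn}
\begin{la}\label{anchor}
Let $(X,\psi)$ be a frame and $B\sub X$.
\begin{itemize}
\item[\rm (a)] If $L$ and $L'$ are anchored at the same pair $(B,y)$,
then they are $3$-linked.
\item[\rm (b)] Let $P$ and $L$ be unbounded linear orders and
$x\colon P+L^*\to X$ be a tame chain satisfying {\bf A1}. If
$|B|<\cf(L)$, then $L$ is anchored at $(B,y)$ for some $y\in X$.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $P,x,c$ and $P',x',c'$ be as in Definition~\ref{defanchor}, and
let $C\sub P$ and $C'\sub P'$ be the cofinal sets in~{\bf A1}. If
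$p\in C$, then $x_p\in B$. For $w\leq c'$ in $(L')^*$, we can therefore
use {\bf A3} for~$x'$ and {\bf A2} for~$x$, which gives
\[
\psi(x_p,x'_w)\,\geq\,\psi(x_p,y)-1\,=\,\psi(x_p,x_c)-1\,\geq\,4\,.
\]
In the same way, $\psi(x'_{p'},x_v)\geq 4$ for $p'\in C'$ and $v\leq c$
in~$L^*$. Now apply Lemma~\ref{transfer} with $r=4$.

(b) The union of the finite sets $F(b)$, $b\in B$, from
Definition~\ref{deftame} has cardinality less than $\cf(L)$. Hence some
$c\in L^*$ lies strictly below all of its elements in~$L^*$. Then
{\bf A2} and {\bf A3} hold with $y:=x_c$.
\end{proof}
\begin{prop}\label{nochain}
Let $\tau$ be an uncountable cardinal and $\cX$ be a set of fewer than
$2^\tau$ frames, each of cardinality at most~$\tau$. Then there is a
linear order~$I$ of cardinality~$\tau$ which admits no tame chain into
any member of~$\cX$.
\end{prop}
\begin{proof}
We may assume that the underlying set~$X$ of each frame in~$\cX$ is a
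subset of~$\tau$. It is then the ascending union of the sets
$X\cap\alpha$, for $\alpha<\tau$. Consider all pairs $(X\cap\alpha,y)$
with $\alpha<\tau$ and $y\in X$, for all frames in~$\cX$. Their number is
at most $|\cX|\cdot\tau<2^\tau$.

Let $\lambda$ be as in Proposition~\ref{many}. By
Lemma~\ref{anchor}\,(a), at most one member of $\cL_\lambda$ is anchored
at any given pair. So we can choose $L(\lambda)\in\cL_\lambda$ which is
anchored at none of them. By Lemma~\ref{anchor}\,(b), it has the
following property.
\begin{itemize}
\item[$(*)$] If $(X,\psi)\in\cX$, $P$ is an unbounded linear order,
$x\colon P+L(\lambda)^*\to X$ is a tame chain and $\alpha<\lambda$, then
$\{p\in P\colon x_p\in\alpha\}$ is not cofinal in~$P$.
\end{itemize}
\emph{Case 1: $\tau$ is regular.} Put $I:=\omega+L(\tau)^*$; then
$|I|=\tau$. Any map $x\colon I\to\tau$ takes the countable set~$\omega$
into some $\alpha<\tau$. By~$(*)$, it cannot be a tame chain into a
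member of~$\cX$.\\[2.5mm]
\emph{Case 2: $\tau$ is singular.} Let $\theta:=\cf(\tau)$ and
$\mu:=\theta^+<\tau$. Choose a strictly increasing sequence
$(\lambda_\xi)_{\xi<\theta}$ of regular cardinals larger than~$\theta$,
with supremum~$\tau$. Partition $\mu$ into stationary sets $T_\xi$,
$\xi<\theta$, and put
\[
I\,:=\,\sum_{i<\mu}I_i\,,\qquad\mbox{where
$\,I_i:=L(\lambda_\xi)^*\,$ for $\,i\in T_\xi$.}
\]
Then $|I|=\tau$. Suppose that $x\colon I\to X$ is a tame chain, for some
$(X,\psi)\in\cX$. Pick $p_i\in I_i$ for each $i<\mu$. Since $\mu$ is
regular and $\theta<\mu$, there is $\xi<\theta$ for which
\[
Z\,:=\,\{i<\mu\colon x_{p_i}\in\lambda_\xi\}
\]
is unbounded in~$\mu$. As $T_{\xi+1}$ is stationary, it contains a limit
ordinal~$\delta$ with $\sup(Z\cap\delta)=\delta$. Let
$P:=\sum_{i<\delta}I_i$. The restriction of~$x$ to
$P+I_\delta=P+L(\lambda_{\xi+1})^*$ is a tame chain, and
$\{p_i\colon i\in Z\cap\delta\}$ is cofinal in~$P$. This
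contradicts~$(*)$, with $\alpha:=\lambda_\xi$ and
$\lambda:=\lambda_{\xi+1}$.
\end{proof}
We can now prove our main result.
\begin{thm}\label{main}
Let $\tau$ be an uncountable cardinal and $\cU$ be a set of fewer than
$2^\tau$ topological groups, each of weight at most~$\tau$. Then there
exists a topological group of weight~$\tau$ and cardinality~$\tau$ which
embeds in no member of~$\cU$. It can be chosen of the form~$G_I$.
\end{thm}
\begin{proof}
For each $U\in\cU$, choose a frame as in Proposition~\ref{reduction}. Let
$I$ be the linear order which Proposition~\ref{nochain} provides for the
set of these frames. Then $G_I$ embeds in no $U\in\cU$, and it has weight
and cardinality~$\tau$ by Lemma~\ref{weight}.
\end{proof}
\begin{cor}\label{coruniv}
Let $\tau$ be an infinite cardinal. A universal topological group of
weight~$\tau$ exists if and only if $\tau=\aleph_0$.
\end{cor}
\begin{proof}
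For $\tau=\aleph_0$, see~\cite{Us1}. For uncountable~$\tau$, apply
Theorem~\ref{main} to a set~$\cU$ with one element.
\end{proof}
In particular, the conclusion of Mbombo and Pestov that the isometry
group of Kat\v{e}tov's space is not universal holds for every metric
space of the same density.
\begin{cor}
Let $\tau$ be uncountable. Let $U$ be the isometry group of a metric
space of density at most~$\tau$, with the topology of pointwise
convergence, or the homeomorphism group of a compact Hausdorff space of
weight at most~$\tau$ $($e.g., of $[0,1]^\tau)$, with the compact-open
topology. Then some topological group of weight~$\tau$ does not embed
in~$U$.
\end{cor}
\begin{proof}
The isometry group of a metric space~$M$ is homeomorphic to a subspace
of~$M^D$, for any dense set $D\sub M$, and thus has weight at
most~$\tau$. For the homeomorphism group, the same bound follows from
\cite[Theorem~3.4.16]{Eng}. So Theorem~\ref{main} applies.
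\end{proof}
\begin{rem}
The bound $2^\tau$ in Theorem~\ref{main} cannot be improved. Indeed, a
group of weight at most~$\tau$ has a dense subgroup~$\Gamma$ of
cardinality at most~$\tau$. It embeds in the Ra\u{\i}kov completion
of~$\Gamma$, whose weight is again at most~$\tau$ (see~\cite{AaT}). Up to
isomorphism, $\Gamma$ is given by a multiplication on a subset of~$\tau$
and a family of $\tau$ subsets forming a basis. This leaves at most
$2^\tau$ possibilities.
\end{rem}

\section{Locally {\boldmath $k_\omega$} groups}\label{seckom}
A Hausdorff space is a \emph{$k_\omega$-space} if it carries the direct
limit topology of an ascending sequence of compact subsets which cover
it. It is \emph{locally $k_\omega$} if it can be covered by open subsets
which are $k_\omega$-spaces. We close by showing that Theorem~\ref{main}
has no counterpart for test groups from this class, which includes all
locally compact groups. Let $W$ be a universal topological group of
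weight~$\aleph_0$, and give $\Sym(\tau)$ the topology of pointwise
convergence.
\begin{prop}\label{komega}
Let $\tau$ be an infinite cardinal and $Z:=W^\tau$. The wreath product
$Z^\tau\rtimes\Sym(\tau)$, with the product topology, is a topological
group of weight~$\tau$ in which every locally $k_\omega$ group of weight
at most~$\tau$ embeds.
\end{prop}
\begin{proof}
The permutation action of $\Sym(\tau)$ on $Z^\tau$ is jointly continuous,
and both factors have weight~$\tau$. Now let $G$ be a locally $k_\omega$
group of weight at most~$\tau$. By \cite[Proposition~5.3]{GGH}, it has an
open subgroup~$O$ which is a $k_\omega$-space. Being $\sigma$-compact,
$O$ is covered by countably many translates of each identity
neighbourhood. By Guran's theorem (\cite{Gur}; see also
\cite[\S3.4]{AaT}), a group with this property embeds in a product of
second countable groups. Finitely many factors suffice for each member of
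a basis of identity neighbourhoods of~$O$, whence $\tau$ factors suffice
in all. Thus $O$ embeds in~$Z$.

The set $\Omega:=G/O$ has at most $\tau$ elements, since the cosets are
open. Hence $O^\Omega\rtimes\Sym(\Omega)$ embeds in
$Z^\tau\rtimes\Sym(\tau)$. Choose a representative $r_q$ for each coset
$q\in\Omega$, with $r_O=1$, and consider the Kaloujnine--Krasner
homomorphism
\[
\iota\colon G\to O^\Omega\rtimes\Sym(\Omega)\,,\qquad
\iota(g):=\big((r_q^{-1}g\,r_{g^{-1}q})_{q\in\Omega}\,,\;
q\mapsto gq\big)\,.
\]
For each~$q$, the elements $g$ of the open subgroup $r_qOr_q^{-1}$
fix~$q$, and the $q$-component of $\iota(g)$ is $r_q^{-1}gr_q$. Therefore
$\iota$ is continuous. If $V\sub O$ is an identity neighbourhood, then
the pairs $(f,\pi)$ with $\pi(O)=O$ and $f_O\in V$ form an identity
neighbourhood in $O^\Omega\rtimes\Sym(\Omega)$ whose preimage
under~$\iota$ is~$V$. So $\iota$ is an embedding.
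\end{proof}

\end{document}
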